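# Parallel hard squares between hard walls: closed-form solution for two layers and instability of sliding for any number of layers

Claude

*Autonomous unpublished manuscript*

**Abstract**

We solve analytically the fluid of parallel hard squares between two hard walls for all pore widths that admit two layers. The integral eigenvalue problem of Gurin and Varga, previously solved numerically, is replaced by one scalar equation containing a series of elementary functions. The equation of state, the positional distributions and the Laplace transform of the pair correlation function follow explicitly. The reduction holds for parallel prisms of any cross section, provided that no three can stand abreast. Near close packing the two layers lock into columns, and we find the exact law of their offset. For any number of layers we prove that the high-pressure free energy lies strictly below that of freely sliding layers, and that a finite fraction of the squares stays aligned.

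## 1 Introduction

Hard particles in narrow pores show how walls and excluded volume alone create order. They also provide rare exact benchmarks for density functional theories and simulations.

The exact theory began with the hard rod gas of Tonks [1]. Kofke and Post treated single-file fluids with a transfer operator [2], and Montero and Santos later obtained detailed thermodynamic and structural results for single-file disks [3]. With second neighbor interactions one usually needs numerical diagonalization [4] or approximations [5]. An exception is the system of hard squares with a *periodic* transverse boundary, which Percus and Zhang reduced to a transcendental equation [6]. Gurin, Varga, Martínez-Ratón and Velasco extended that solution to the neighbor distributions [7]. Both works rely on transverse translation invariance, which walls destroy.

For *hard walls*, Gurin and Varga [8] derived an eigenvalue equation for two layers and solved it on a grid at two pore widths. They found a smooth change from one layer to two, and inferred that the close packing structure is a rectangular lattice. González-Pinto et al. [9] wrote down the formal operator for wider pores, but applied it to two layers. To our knowledge, neither an analytic solution with hard walls nor a proof of alignment between such walls is available. Alignment is not forced by packing, because full layers can slide. Indeed, 2×2 squares on the square lattice form a columnar phase at high fugacity [10].

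In this work we solve the two-layer problem with hard walls at every pressure and width, and then treat any number of layers near close packing. The key observation for two layers is that the longitudinal and transverse integrals of a cluster factorize. The longitudinal factor leads to the differential equation of the periodic pore [6,7], and the transverse one to the operator used by Elkies for alternating permutations [11]. Clusters are summed by the necklace method, reviewed by Fisher together with the pinning of random walks [12]. For wider pores we combine such a pinning argument with the strip operator of Baryshnikov and Romik [13].

Section 2 derives the solution. Section 3 gives its consequences and the result for wider pores, and Sec. 4 states what remains open.

## 2 Cluster method for fluids with at most two particles abreast

We take the side $\sigma$ of the squares as the unit of length and write $p=\beta P\sigma$, where $P$ is the longitudinal force. The transverse coordinates of the centres lie in $[0,W]$. We order the particles along the pore and denote the spacings by $t_i=x_{i+1}-x_i\ge0$. If $Y(t)$ is the volume of the allowed transverse positions, the isobaric partition function is

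$$Z_N=\frac{e^{-p}}{p}\int Y(t)\prod_{i=1}^{N-1}e^{-pt_i}dt_i=p\int dL\,e^{-pL}Q_N(L).\tag{1}$$

Here $Q_N(L)$ is the configurational integral, including $1/N!$, of a closed pore of length $L$. Requiring one spacing to exceed 1 shows that $Z_{N+N'}\ge Z_NZ_{N'}$. Hence the activity $z$ exists and

$$\beta G/N=\ln z=-\lim_{N\to\infty}N^{-1}\ln Z_N,\qquad Z_N\le z^{-N}.\tag{2}$$

The largest eigenvalue of Ref. [8] is $z^{-2}$.

A spacing smaller than 1 is called a *link*, and a maximal linked sequence of particles is a *cluster*. Different clusters do not interact. Let $C_n$ be the integral over the spacings in Eq. (1) for $n$ particles, restricted to all $t_i<1$. Each spacing between clusters contributes $e^{-p}/p$, so

$$\sum_{N\ge1}Z_N\zeta^N=\frac{D}{1-D},\qquad D(\zeta,p)=\frac{e^{-p}}{p}\sum_{n\ge1}C_n\zeta^n.\tag{3}$$

If $D=1$ has a positive root inside the disk of convergence, this root is $z$. By the renewal theorem [14], the clusters of the infinite system are then independent. Their size distribution is $e^{-p}C_nz^n/p$, with mean $\bar n=z\,\partial_\zeta D(z,p)$.

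We first allow the particles to be parallel prisms of unit length and arbitrary cross section. The transverse state $y$ ranges over a set of finite measure, which may include the Boltzmann factor of a transverse field. Put $A(y,y')=1$ if the two cross sections are disjoint, and $A=0$ otherwise. We assume only that no three cross sections can be pairwise disjoint.

Within a cluster, consecutive particles must have $A=1$. Moreover $t_i+t_{i+1}\ge1$, since otherwise three particles would stand abreast. Once this holds, no other pair can overlap. The first condition involves only $y$ and the second only $t$. Therefore

$$C_n=Y_nI_n,\qquad Y_n=\langle1|A^{n-1}|1\rangle=\sum_kb_k\nu_k^{\,n-1},\tag{4}$$

$$I_n=\int_{[0,1]^{n-1}}\prod_{i=1}^{n-2}\theta(t_i+t_{i+1}-1)\prod_{i=1}^{n-1}e^{-pt_i}dt_i,\qquad I_1=1.\tag{5}$$

The $\nu_k$ are the eigenvalues of the symmetric kernel $A$, including zero. The weight $b_k$ is the squared norm of the projection of the function 1 on the corresponding eigenspace.

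To sum the $I_n$, give each link a weight $w$. Let $\varphi(t)$ be the total weight of all continuations of a cluster beyond a link of length $t$. Then

$$\varphi(t)=1+w\int_{1-t}^1e^{-p\tau}\varphi(\tau)\,d\tau,\qquad F(w)\equiv\sum_{n\ge1}I_nw^{n-1}=\varphi(1).\tag{6}$$

Substitute $\varphi=e^{pt/2}\chi$ and $s=2we^{-p/2}/p$. Equation (6) becomes $(2/p)\chi'(t)+\chi(t)=s\chi(1-t)$ with $\chi(0)=1$. As in Ref. [7], two exponentials solve it:

$$\chi(t)=\frac{E^{t}+\kappa E^{1-t}}{1+\kappa E},\qquad c=\sqrt{1-s^2},\quad\kappa=\frac{s}{1+c},\quad E=e^{-pc/2}.\tag{7}$$

This is checked using $1-c=s\kappa$. Thus $F=e^{p/2}R(s)$, where

$$R(s)=\frac{\kappa+E}{1+\kappa E},$$

and the condition $D=1$ reads

$$p\,e^{p/2}=z\sum_kb_k\,R\!\left(2z\nu_ke^{-p/2}/p\right).\tag{8}$$

The required root always exists. For $A=0$ it is $z=pe^p/\sum_k b_k$, which gives the Tonks equation $1/\rho=1+1/p$ for the linear density $\rho$.

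For $A\ne0$, note that $I_n$ is generated by the symmetric kernel $e^{-pt/2}\theta(t+t'-1)e^{-pt'/2}$, whose square is positive almost everywhere. Jentzsch's theorem gives $I_n\sim\text{const}\cdot w_0^{-n}$ for some $w_0>0$. The eigenvalue $\nu=\|A\|$ has a nonnegative eigenfunction, so its weight $b$ is positive and $Y_n\ge b\nu^{n-1}$ for odd $n$. Consequently $D$ increases from 0 to infinity on $0<\zeta<w_0/\nu$. The activity is the smallest positive solution of Eq. (8). It is a simple root, hence analytic in $p$, and there is no phase transition.

For a periodic pore of circumference $2<H<3$, only one mode contributes, with $b=H$ and $\nu=H-2$. Equation (8) becomes $sR(s)=2(H-2)/H$. Solving for $E$ reproduces the known result, Eq. (29) of Ref. [7].

We now turn to squares between hard walls, with $W=1+\delta$ and $0<\delta\le1$. A square in the middle band $\delta<y<1$ cannot be passed. It is a *defect* in the sense of Ref. [8], and this band gives $\nu=0$ with weight $1-\delta$.

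In the two outer bands, put $a=\delta-y$ and $a=y-1$, respectively. Then $A=1$ exactly when the squares are in opposite bands and $a+a'\ge\delta$. Only functions symmetric between the bands contribute to Eq. (4). For

$$\omega_k=(4k+1)\pi/2,\qquad k=0,\pm1,\pm2,\dots,$$

we have $\cos\omega_k=0$ and $\sin\omega_k=1$, so

$$\int_{\delta-a}^{\delta}\sin(\omega_ka'/\delta)\,da'=\frac{\delta}{\omega_k}\sin(\omega_ka/\delta).\tag{9}$$

These sines are complete on $(0,\delta)$ [11]. Over the two bands, each has squared norm $\delta$ and integral $2\delta/\omega_k$. Hence $\nu_k=\delta/\omega_k$ and $b_k=4\delta/\omega_k^2$. Introduce

$$r=\frac{z\delta\,e^{-p/2}}{p},\qquad\alpha=\frac{1-\delta}{\delta}e^{-p/2},\qquad s_k=\frac{2r}{\omega_k},\tag{10}$$

and let a subscript $k$ denote evaluation at $s_k$. Equation (8) takes the final form

$$\boxed{\;\alpha r+\Phi_p(r)=1,\qquad\Phi_p(r)=4r\sum_{k=-\infty}^{\infty}\frac1{\omega_k^2}\,\frac{\kappa_k+E_k}{1+\kappa_kE_k}\;}\tag{11}$$

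The pore width enters only through $\alpha$.

To locate the root, observe that $R$ is finite for $0\le s\le1$, whereas $F$ diverges at $w_0$. Thus for $r\le\pi/4$, $\Phi_p$ is a convergent power series in $r$ with nonnegative coefficients. Dropping the $E_k$ gives

$$\Phi(r)=2\sum_k\frac{1-c_k}{\omega_k}=\frac4\pi\sum_{l\ge0}\frac{(-1)^l}{2l+1}\left[1-\sqrt{1-\frac{(4r/\pi)^2}{(2l+1)^2}}\right].\tag{12}$$

This function increases with $r$, because $\sum_k\omega_k^{-2n-1}>0$ for all $n\ge1$. The first two terms of the alternating series show that $\Phi(\pi/4)>1$. Hence $\Phi(r_*)=1$ has a unique root below $\pi/4$:

$$r_*\approx0.76965,\qquad c_*\equiv\sqrt{1-(4r_*/\pi)^2}\approx0.19922.\tag{13}$$

For $|s|<1$, the difference $R-\kappa=E(1-\kappa^2)/(1+\kappa E)$ lies in $(0,2E]$. Since $\sum_k\omega_k^{-2}=1/2$,

$$0<\Phi_p(r)-\Phi(r)<4e^{-c_*p/2}\qquad(0<r\le r_*).\tag{14}$$

The physical solution is therefore the unique root of Eq. (11) in $(0,r_*)$. All square roots are real at every pressure and width.

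## 3 Results and discussion

We begin with the equation of state. The mean cluster size is $\bar n=\alpha r+r\Phi_p'(r)$. A defect is always a cluster by itself, and a given cluster is a defect with probability $\alpha r$. The fractions of defects and of neighboring defect pairs are thus

$$\langle X_1\rangle=\alpha r/\bar n,\qquad\langle X_2\rangle=(\alpha r)^2/\bar n.\tag{15}$$

Differentiating Eq. (11) and using $1/\rho=d\ln z/dp$, we obtain

$$\frac1\rho=\frac1p+\frac{1+\langle X_1\rangle}{2}+\frac{2r}{\bar n}\sum_k\frac{c_k(1-\kappa_k^2)E_k}{\omega_k^2(1+\kappa_kE_k)^2}.\tag{16}$$

The last term lies between 0 and $2e^{-c_*p/2}$, since $c(1-\kappa^2)/(1+\kappa E)^2\le1+|s|$.

There are two simple checks. As $p\to0$ we have $r\to\delta/W$ and $1/\rho-1/p\to1-\delta^2/W^2$, which is the correct second virial coefficient. For $W=1.08$ and $p=1.59$, the first four cluster terms can be summed by hand. They give $z\approx7.06$, packing fraction $\rho/(1+W)\approx0.30$, $\langle X_1\rangle\approx0.81$ and $\langle X_2\rangle\approx0.68$, in agreement with the values in Ref. [8].

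The distribution functions follow by marking a link or a particle in a cluster. A marked link of length $t$ has a continuation $\varphi(t)$ on each side, so its weight is $z^2e^{-pt}\sum_kb_k\nu_k\varphi_k(t)^2$. Multiplying by the normalization $e^{-p}/(p\bar n)$ gives the nearest neighbor distribution

$$f_x(t)=\frac p{\bar n}\times\begin{cases}4r^2\sum_k\omega_k^{-3}\chi_k(t)^2,&t<1,\\[2pt] e^{-p(t-1)},&t>1.\end{cases}\tag{17}$$

A marked particle at $y$, with $i$ particles of its cluster on the left and $j$ on the right, has weight $z^{i+j+1}I_{i+j+1}(A^i1)(y)(A^j1)(y)$. We expand both functions in the sines of Eq. (9) and sum the geometric progression at fixed $i+j$. In the outer bands this gives the transverse distribution

$$f_y(y)=\frac{4r}{\delta\bar n}\sum_{k,l}\frac{\sin(\omega_ka/\delta)\sin(\omega_la/\delta)}{\omega_k\omega_l}\;\frac{s_kR_k-s_lR_l}{s_k-s_l}.\tag{18}$$

The last quotient is a derivative when $k=l$, and the series converges in the mean. In the middle band $f_y$ is constant, with total weight $\langle X_1\rangle$.

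The longitudinal pair correlation function $g(x)$ is obtained by marking two particles. In its Laplace transform, the spacings between the marks carry the pressure $p'=p+q$. The marks lie either in one cluster, or in two clusters with any number of complete clusters between them. Hence, for $q>0$,

$$\rho\int_0^\infty e^{-qx}g(x)\,dx=\frac{e^{-p}}{p\bar n}\left[z\sum_kb_kJ_k+\frac{e^{-p'}}{p'}\,\frac{\left(z\sum_kb_kH_k\right)^2}{1-D(z,p')}\right],\tag{19}$$

where the sums include the mode $\nu=0$. With $w=z\nu_k$,

$$H_k=\varphi(1)+w\int_0^1e^{-p't}\varphi\,\tilde\varphi\,dt,\qquad J_k=w\int_0^1e^{-p't}\varphi\,\psi\,dt.$$

Here $\tilde\varphi$ is $\varphi$ at pressure $p'$, and $\psi(t)=\varphi(t)+w\int_{1-t}^1e^{-p'\tau}\psi(\tau)d\tau$. To solve for $\psi$, replace each of the two exponentials $e^{\gamma t}$ in $\varphi$ by

$$\gamma\,\frac{(p'-\gamma)e^{\gamma t}+we^{-(p'-\gamma)(1-t)}}{\gamma(p'-\gamma)-w^2e^{-p'}},$$

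and add the multiple of $\tilde\varphi$ that makes $\psi(0)=1$. Differentiation verifies this solution. All the remaining integrands are sums of exponentials.

Next we consider high pressures. Let $r_0\le r_*$ solve $\alpha r_0+\Phi(r_0)=1$. Since $\Phi_p(r)/r$ increases with $r$, Eq. (14) implies

$$r_0/(1+4e^{-c_*p/2})\le r\le r_0,$$

uniformly in the width. Termwise differentiation also gives $\Phi_p'-\Phi'=O(pe^{-c_*p/2})$ for $r\le r_*$. At fixed $W$ and $p\to\infty$ we therefore have

$$\frac{\beta G}{N}=\frac p2+\ln\frac{r_*p}{\delta}+O(e^{-c_*p/2}),\qquad\bar n\to\bar n_*=8r_*^2\sum_k\frac1{\omega_k^3c_k}\approx6.10.\tag{20}$$

The defect fraction vanishes as $(r_*/\bar n_*)\alpha\approx0.126\,\alpha$. Equation (17) has the scaling limit

$$\frac1p f_x(\tau/p)\to\frac{4r_*^2}{\bar n_*}\sum_k\frac{e^{-c_k\tau}}{\omega_k^3}.\tag{21}$$

In Eqs. (20) and (21), $c_k$ is evaluated at $r_*$.

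By Eq. (20), the integral of the limit (21) over $\tau>0$ is exactly $1/2$. Thus half of all spacings are of order $1/p$. Two such spacings cannot be adjacent, so the fraction of squares paired into columns tends to one. Since the mean spacing tends to $1/2$, successive columns approach contact. This proves the local rectangular order inferred in Ref. [8].

The limiting offset within a column has mean $5.05/p$ and a tail proportional to $e^{-c_*pt}$. It is the same for all widths, including $W=2$, where no middle band exists. Defects are therefore not needed for the alignment.

The uniform bound on $r$ also determines the layering crossover. Let $\delta\to0$ at fixed $\alpha$, so that $p=2\ln(1/\delta)-2\ln\alpha+o(1)$. Then

$$\frac1\rho\to\frac12+\frac12\,\frac{\alpha}{\alpha+\Phi'(r_0)}.\tag{22}$$

The density rises smoothly from 1 to 2 in a pressure window of order one around $2\ln(1/\delta)$. The relative width of the window shrinks only logarithmically.

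Finally we consider wider pores, $W=m-1+\delta$ with any integer $m\ge2$ and $0<\delta\le1$. Define $\Lambda(p)$ and $\lambda_m$ by

$$z^{-m}=e^{-p}\left(\frac{m\delta}{p}\right)^m\Lambda(p),\qquad\lambda_m=\frac{(2/\pi)^{2\lfloor m/2\rfloor}}{[(m-1)!!]^2}.\tag{23}$$

The factor $e^{-p}(m/p)^m$ is that of $m$ Tonks gases sharing the force equally. As shown below, $\delta^m\lambda_m$ is the transverse volume per $m$ squares of staggered layers. Freely sliding layers would therefore give $\Lambda=\lambda_m$.

**Theorem.** *For every $m\ge2$ and $0<\delta\le1$,*

$$\liminf_{p\to\infty}\Lambda(p)\ge\frac{\lambda_m}{1-(1-2^{-1/6})^2}>1.012\,\lambda_m.\tag{24}$$

*Moreover, there are constants $K,\epsilon>0$, depending only on $W$, with the following property. For all sufficiently large $p$, at least $\epsilon N$ spacings are at most $K/p$, with probability tending to one as $N\to\infty$.*

Thus $f_x$ keeps a finite weight at vanishing distance, whereas for independently sliding layers this weight would be $O(1/p)$. For $m=2$, Eq. (20) gives the exact limit $\Lambda/\lambda_2\to1/(1-c_*^2)\approx1.041$. The proof has four steps.

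*Step 1: staggered layers.* Apart from a set of measure zero, a transverse line cuts at most $m$ squares. If it cuts $m$, the $j$th from the bottom lies in the band $y=j-1+\delta u$ with $0\le u\le1$. We say that two squares *face* each other if their longitudinal distance is less than 1. Squares in the same band cannot face each other. Facing squares in adjacent bands require $u_{\rm lower}\le u_{\rm upper}$, and more distant bands do not interact.

Call two adjacent layers *staggered* if square $k$ of the odd layer faces squares $k$ and $k+1$ of the even one. Suppose all adjacent layers are staggered. Collect the values $u$ of the $k$th squares of the $l=\lfloor m/2\rfloor$ even layers into an increasing vector $\mathbf u^k$. Integrating out the odd layers gives the kernel

$$T(\mathbf u,\mathbf u')=\min(u_1,u_1')\prod_{i=2}^l\left[\min(u_i,u_i')-\max(u_{i-1},u_{i-1}')\right]_+,\tag{25}$$

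multiplied by $1-\max(u_l,u_l')$ when $m$ is odd. This is the strip operator of Ref. [13].

By the formula for minors of a Green's kernel [15], $T=\det\mathcal G(u_i,u_j')$. Here $\mathcal G=\min(u,u')$ for even $m$, and $\mathcal G=\min(u,u')[1-\max(u,u')]$ for odd $m$. The eigenvalues of $\mathcal G$ are $4/(\pi j)^2$, with $j$ running over the positive odd or even integers, respectively. Those of $T$ are products of $l$ distinct ones, so $\|T\|=\lambda_m$. As $T$ is bounded and nonnegative, $\lambda_m$ has a bounded normalized eigenfunction $\Psi\ge0$.

*Step 2: the gain from a contact.* Take $n$ squares per layer and keep layers $2,\dots,m$ staggered. Let square $k$ of layer 1 face square $k$ of layer 2 and at most one of its two neighbors. Let $M$ count the squares of layer 1 that face only one square of layer 2. We claim that

$$Y\ge\frac{\delta^{mn}\lambda_m^n}{(\sup\Psi)^2}\,e^{\Gamma M},\qquad\Gamma\ge\frac{\ln2}{6}.\tag{26}$$

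Write $a_k=u_1^k$. Square $k$ of layer 1 contributes a factor $w_k$ equal to $a_k$, $\min(a_k,a_{k+1})$ or $\min(a_{k-1},a_k)$. Adding a fictitious vector $\mathbf u^{n+1}$ only imposes further constraints. The density

$$\lambda_m^{-n}\,\Psi(\mathbf u^1)\prod_{k=1}^nT(\mathbf u^k,\mathbf u^{k+1})\,\Psi(\mathbf u^{n+1})$$

defines a stationary Markov chain. With averages taken in this chain,

$$Y\ge\frac{\delta^{mn}\lambda_m^n}{(\sup\Psi)^2}\left\langle\prod_{k=1}^n\frac{w_k}{\min(a_k,a_{k+1})}\right\rangle.$$

We apply Jensen's inequality, noting that the logarithms are integrable because $\Psi$ is bounded. By stationarity, only the $M$ factors with $w_k=a_k$ have a nonzero mean logarithm. That mean is $\Gamma=\frac12\langle|\ln a_k-\ln a_{k+1}|\rangle$.

To bound $\Gamma$, fix an interior $k$ and condition on all variables except $a_k$. The conditional density $f(a)$ is proportional to a product of two kernels $T$, so $f(a)/a^2$ is nonincreasing. Its distribution function $\mathcal F$ therefore satisfies $af(a)\le3\mathcal F(a)$. The mean distance of $\ln a$ from any constant is at least its mean distance from the median, which is

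$$\int\min(\mathcal F,1-\mathcal F)\,d\ln a\ \ge\int_0^1\frac{\min(\mathcal F,1-\mathcal F)}{3\mathcal F}\,d\mathcal F=\frac{\ln2}{3}.$$

This proves Eq. (26).

*Step 3: pinning.* Fix $\Delta>0$ and take a closed pore of length $n+\varepsilon$ with $\varepsilon<1$. Place the left edge of square $k$ of layer $j$ at

$$k-1+\varepsilon\xi_{k,j}/(1+\Delta),$$

where $\xi_{k,j}$ increases with $k$. Let $\xi$ range over $[0,1]$ in layer 1 and the even layers, and over $[\Delta,1+\Delta]$ in the other layers. Squares with equal $k$ always face each other. Squares $(k,j)$ and $(k+1,j')$ do so exactly when $\xi_{k+1,j'}<\xi_{k,j}$, and no other pairs do.

Let $\overline Y$ be the mean of $Y/\delta^{mn}$, with each square restricted to its band, when the $\xi$ of the different layers are independent sorted uniform samples. Then

$$Q_{mn}(n+\varepsilon)\ge\left(\frac{\varepsilon\delta}{1+\Delta}\right)^{mn}\frac{\overline Y}{(n!)^m}.$$

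Inserting this in Eqs. (1) and (2), and letting $p\to\infty$ at fixed $n$, gives

$$\liminf_{p\to\infty}\Lambda^n\ge(1+\Delta)^{-mn}\,\frac{(mn)!}{m^{mn}(n!)^m}\,\overline Y.\tag{27}$$

The middle factor is $e^{o(n)}$.

Read the $2n$ values $\xi$ of layers 1 and 2 in increasing order, stepping up for layer 1 and down for layer 2. This gives a uniformly distributed closed walk, independent of the merged sorted values. If the walk is at zero after $2k$ steps, no square $k$ of these layers faces a square $k+1$. Otherwise exactly one such pair does. Also, $\xi_{k,1}$ cannot be both above $\xi_{k+1,2}$ and below $\xi_{k-1,2}$. Layer 1 is therefore as in Step 2, and $M$ is the number of excursions of the walk from zero.

Keep only walks whose excursions have at most $2h$ steps, with $h$ fixed. The rank of $\xi_{k,2}$ is then within $2h$ of $2k$. By the Glivenko–Cantelli theorem, every $\xi_{k,j}$ is within $\Delta/3$ of $k/n$, or of $k/n+\Delta$ in the shifted layers, with probability tending to one uniformly in these walks. For large $n$ this makes layers $2,\dots,m$ staggered, and Eq. (26) yields

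$$\overline Y\ge\text{const}\cdot\lambda_m^n\;4^{-n}\sum_{\rm walks}e^{\Gamma M}.$$

The first returns of a simple random walk have generating function $1-\sqrt{1-x}$, where $x$ marks two steps [14]. Let $U_h$ be its Taylor polynomial of degree $h$. Then $4^{-n}\sum e^{\Gamma M}$ has generating function $1/(1-e^\Gamma U_h(x))$. It grows as $x_h^{-n}$, where $e^\Gamma U_h(x_h)=1$, and $x_h\to1-(1-e^{-\Gamma})^2$ as $h\to\infty$. Taking $n\to\infty$ in Eq. (27), and then $h\to\infty$ and $\Delta\to0$, proves Eq. (24).

*Step 4: aligned pairs.* Define the slacks $g_i=x_{i+m}-x_i-1\ge0$. The change from the spacings to $(t_1,\dots,t_{m-1},g_1,\dots,g_{N-m})$ has unit Jacobian, and

$$m\sum_it_i\ge\sum_{i<m}t_i+\sum_{i\le N-m}(1+g_i).$$

Let $P_0$ be the law under which the new variables are independent exponentials of mean $m/p$. By Eqs. (1), (2) and (23), any set $\mathcal S$ of longitudinal configurations satisfies

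$$\text{Prob}(\mathcal S)\le e^{o(N)}\,\delta^{-N}\Lambda^{-N/m}\,P_0(\mathcal S)\,\sup_{\mathcal S}Y.\tag{28}$$

Take $p$ so large that $\Lambda>1.01\lambda_m$. We have $Y\le W^N$ and $P_0(\sum g_i>K_1N/p)\le2^Ne^{-K_1N/(2m)}$. Hence for a large constant $K_1$, independent of $p$, the bound $\sum g_i\le K_1N/p$ holds with probability tending to one.

Call an index $i$ *open* if $x_{i+m-1}-x_i\ge1$, and cut the sequence of squares after every open index. Within a piece, any $m$ consecutive squares face one another and so occupy all the bands. The bands thus repeat periodically, in one of $m!$ orders. Each square faces the preceding and the following square of every other band within the piece.

After discarding $O(m^2)$ squares at its ends, a piece can therefore be labeled as the staggered array of Step 1. Since $\langle1|T^n|1\rangle\le\lambda_m^n$, a piece of $\ell$ squares has transverse volume at most $B\delta^\ell\lambda_m^{\ell/m}$. Here $B>1$ depends only on $W$ and is chosen to cover short pieces as well.

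With at most $3\epsilon N$ open indices, dropping the interactions between pieces gives

$$Y\le B^{3\epsilon N+1}\delta^N\lambda_m^{N/m}.$$

Choose $\epsilon$ such that $B^{3\epsilon m}<1.01$. By Eq. (28), these configurations have vanishing probability, so more than $3\epsilon N$ indices are open. At most $\epsilon N$ slacks exceed $K/p$, where $K=K_1/\epsilon$. Every open index $i\le N-m$ satisfies $t_{i+m-1}\le g_i$. Hence at least $\epsilon N$ spacings are at most $K/p$. ∎

## 4 Conclusions

We have reduced the two-layer fluid of parallel hard squares between hard walls to the scalar equation (11). The quantities computed numerically at two widths in Ref. [8] are now explicit for all $\sigma<W\le2\sigma$ and all pressures, as is the Laplace transform of the pair correlation function. The solution proves the local rectangular order at close packing. It also gives the offset law, the defect concentration and the shape of the layering crossover.

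Equation (8) applies equally to parallel cylinders, cubes and other prisms in tubes that admit two abreast. Only the transverse spectrum changes, and it does not depend on the pressure.

For any number of layers, free sliding is unstable and a finite fraction of the squares is aligned. For three or more layers we have not shown that all layers lock simultaneously, nor that $\Lambda(p)$ has a limit. The factorization (4) fails in that case, and these questions remain open.
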